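\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\I}[1]{\mathbb I\{#1\}}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\Cm}{\mathcal C_\theta}
\newcommand{\nb}{\bar\nu}
\newcommand{\ki}{\kappa_\infty}
\newcommand{\vs}{\varsigma}
\renewcommand{\phi}{\varphi}
\allowdisplaybreaks

\begin{document}

\title{Kramers' formula for stochastic differential equations\\ driven by L\'evy processes\\ with heavy, exponential and light tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the mean time that the solution of $dX^\e_t=-U'(X^\e_t)\,dt+\e\,dL_t$ needs to cross a potential barrier, and show that this time is asymptotically exponential. The L\'evy process $L$ is fixed. Its jumps may have polynomial, stretched exponential, exponential or superexponential tails, and it may have a Gaussian part. In every case the crossing rate is a prefactor times $e^{-S_\e}$, with one explicit action $S_\e$. As the tail becomes lighter, the prefactor passes from the rate of a single large jump, through a product of Gamma functions, to Kramers' constant. The Gaussian and the stable crossing laws are the two extreme cases of this formula.
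\end{abstract}

\section*{Introduction}

Let a potential $U$ have a local minimum at $0$ and an adjacent local maximum at $s>0$, with curvatures $M=U''(0)$ and $N=-U''(s)$. Noise of small amplitude $\e$ eventually carries the solution of
$$dX^\e_t=-U'(X^\e_t)\,dt+\e\,dL_t$$
over the barrier. For a standard Brownian motion $L$, Kramers \cite{Kr} found the rate of this event to be
$$\frac{\sqrt{MN}}{2\pi}\,e^{-2(U(s)-U(0))/\e^2}.$$
See \cite{FW,BEGK} for the rigorous theory.

Motivated by abrupt climate changes, Imkeller and Pavlyukevich \cite{IP1} solved the exit problem for noise with a stable component. They then treated transitions between wells for regularly varying L\'evy measures $\nu$ \cite{IP2}. Here the rate is $\nu((s/\e,\infty))$: one jump clears the well, and only the width of the well matters. This theory now covers general attractors and truncated noise in any dimension \cite{HP,WR}, always under regular variation.

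Much less is known between these two laws. For tails of the type $\exp(-y^\alpha)$, $\alpha\ne1$, Imkeller, Pavlyukevich and Wetzel \cite{IPW} obtained the leading term of the \emph{logarithm} of the mean exit time and discovered a phase transition at $\alpha=1$. (For the borderline cases they refer to a further source, which we have not consulted.) This leading term sees the potential only through the width of the well, and for $\alpha>1$ it leaves an exponentially large factor undetermined. To our knowledge, sharp rates for a general potential have not been proved for Weibull, tempered stable or Gaussian jumps, or even for Poisson noise.

The physical literature has answers in special cases. Shot noise with exponentially distributed amplitudes is solvable \cite{VH,PM}. For Poisson noise with constant amplitudes, Dykman \cite{Dy} matched formal expansions in three regions and found that Kramers' prefactor reappears. Baule and Sollich \cite{BS} derived the exponent for general amplitudes, but for noise whose jump intensity grows as its amplitude shrinks. That scaling belongs to Freidlin--Wentzell theory and differs from ours. Logarithmic results for it are proved in \cite{GH}, and prefactors are computed formally in \cite{PS}.

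In this paper we prove one formula across this range of tails. Let $\phi$ be the inverse function of $p\mapsto p^{-1}\ln\E e^{pL_1}$, and let $e^{-\gamma y}\kappa(y)$ be the tail of $\nu$, where $\gamma$ is its exponential rate of decay. The crossing rate is asymptotic to
$$\kappa\,G\Big(\frac\kappa M\Big)G\Big(\frac\kappa N\Big)\exp\Big\{-\frac1\e\int_0^s\phi\Big(\frac{U'(x)}\e\Big)dx\Big\},\qquad G(\alpha)=\frac{\alpha^\alpha e^{-\alpha}}{\Gamma(1+\alpha)}.$$
Here $\kappa=\kappa(s/\e)$, and for light tails the prefactor is read as its limit at $\kappa=\infty$, which is $\sqrt{MN}/2\pi$. Thus Dykman's prefactor is universal for light tails, and the phase transition of \cite{IPW} is located and resolved inside the class of exponential tails. If the tail decays faster than every $y^{-Ay}$, no regularity of $\nu$ is needed.

We do not split the noise into small and large jumps. Instead we construct sub- and supersolutions of the equation for the mean exit time. We work with their derivatives, because the commutator of the generator with an increasing multiplier then has a sign, whatever the L\'evy process. This positive term absorbs the errors of the construction. The division into three regions follows \cite{Dy}, and the function used at the bottom of the well comes from the Ornstein--Uhlenbeck martingales of Novikov, see \cite{BN}. Our results are one-dimensional, and they do not cover tails that oscillate between the regimes defined below.

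Section \ref{s:main} explains and states the results. Section \ref{s:lin} solves the linearised equations at the two critical points, and Section \ref{s:app} joins these solutions. Section \ref{s:law} derives the law of the crossing time. Section \ref{s:ex} checks the tail conditions for the standard examples.

\section*{Preliminaries and notation}

Let $L$ be a L\'evy process with Gaussian variance $\sigma^2\ge0$ and L\'evy measure $\nu$. We suppose that $\int_{|y|>1}|y|^\beta\nu(dy)<\infty$ for some $\beta\in(0,1)$, which may be decreased at will. Put
$$\nb(y)=\nu((y,\infty)),\qquad \gamma=\sup\Big\{p\ge0:\int_1^\infty e^{py}\nu(dy)<\infty\Big\},\qquad \kappa(y)=e^{\gamma y}\nb(y)\quad(\gamma<\infty).$$
If $\gamma>0$, we assume that $L$ is integrable and centred, and set
$$k(p)=\frac1p\ln\E e^{pL_1},\qquad \Psi(p)=\int_0^pk(q)\,dq,\qquad 0<p<\gamma.$$
The function $k$ increases from $k(0)=0$. Let $\phi$ be its inverse, continued by $\phi(v)=\gamma$ for $v\ge k(\gamma-)$. If $\gamma=0$, put $\phi\equiv0$ and $\Psi(0)=0$. One of the following three conditions is always in force.

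\textbf{(H)} \emph{Heavy tails.} We have $\gamma<\infty$. The function $\kappa$ is positive and tends to $0$, $\kappa(y+u)\sim\kappa(y)$ as $y\to\infty$ for each $u$, and
$$\lim_{R\to\infty}\limsup_{y\to\infty}\frac1{\kappa(y)}\int_R^{y/2}\kappa(u)\kappa(y-u)\frac{du}u=0.$$

\textbf{(C)} \emph{Critical tails.} We have $0<\gamma<\infty$ and $\kappa(y)\to\ki\in(0,\infty)$.

\textbf{(L)} \emph{Light tails.} We have $\gamma>0$ and $k(\gamma-)=\infty$. For each $p$ close to $\gamma$ there is $\ell=\ell(p)\ge2/p$ with $p+1/\ell<\gamma$ such that
\begin{gather*}
k'(p\pm1/\ell)\le2k'(p),\qquad \ell^3k(p)^{1+\beta}\le k'(p)^2,\qquad p^\beta\le k(p),\\
\operatorname{Re}\big(\Psi(p)-\Psi(p+it)\big)\ge k(p)^\beta\quad\text{for }|t|\ge1/\ell.
\end{gather*}

Condition (H) is a weighted variant of the class $\mathcal S^*$ of \cite{Kl}. In (L), $\ell$ is the scale of the jumps after exponential tilting. Proposition \ref{p:ex} gives simple sufficient conditions for both.

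Let $U\in C^3(\mathbb R)$ and $0<s<a$. We assume that $U'>0$ on $(0,s)$, $U'<0$ on $(s,a]$, $U'(0)=0$, $M=U''(0)>0$ and $N=-U''(s)>0$. We study
$$X^\e_t=x-\int_0^tU'(X^\e_v)\,dv+\e L_t,\qquad \tau=\tau(\e)=\inf\{t\ge0:X^\e_t\notin I\}$$
in two situations.

\textbf{(U)} \emph{One barrier.} $I=(-\infty,a]$, and $U'(x)\le cx$ for $x\le0$, with some $c>0$.

\textbf{(B)} \emph{Two barriers.} $I=[-a_-,a]$, and the reflected pair $(-L,U(-\,\cdot))$ satisfies all the assumptions above, with $s_-<a_-$ in place of $s<a$. The two tails may belong to different regimes.

We work with $Z=X^\e/\e$, which solves $dZ=-r(Z)\,dt+dL$, and write
$$r(z)=\frac{U'(\e z)}\e,\qquad n=\frac s\e,\qquad w=n-z,\qquad D=D(z)=\min(|z|,|w|).$$
On $[0,a/\e]$ we have $|r|\asymp D$, $|r'|\le C_1$ and $|r''|\le C\e$. Put
$$S(z)=\int_0^z\phi(r(v))\,dv\quad(0\le z\le n),\qquad S_M(z)=\int_0^z\phi(Mv)\,dv.$$
We continue $S$ by constants outside $[0,n]$, and define $S_N$ like $S_M$. If $p=\phi(Mz)<\gamma$, then $S_M(z)=pz-\Psi(p)/M$.

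Let $K(y)=\nb(y)$ for $y>0$ and $K(y)=-\nu((-\infty,y))$ for $y<0$. Then
$$\Lambda(dy)=\tfrac12\sigma^2\delta_0(dy)+yK(y)\,dy$$
is a positive measure. By Fubini's theorem, the generator of $Z$ maps a function $u$ with $u'=g$ to $\G g=\K g-rg$, where, with a constant $\mu$,
$$\K g(z)=\mu g(z)+\tfrac12\sigma^2g'(z)+\int K(y)\big(g(z+y)-g(z)\I{|y|\le1}\big)dy.$$
With $\|g\|=\sup(|g|+|g'|)+\int|g|$, we have
\begin{equation}\label{Kb}
|\K g(z)|\le C\sup_{|y|\le1}(|g|+|g'|)(z+y)+\int_{|y|>1}|K(y)g(z+y)|\,dy\le C\|g\|.
\end{equation}
For $\theta\in C^1_b$,
\begin{equation}\label{comm}
\G(\theta g)=\theta\G g+\Cm g,\qquad \Cm g(z)=\int\frac{\theta(z+y)-\theta(z)}y\,g(z+y)\,\Lambda(dy).
\end{equation}
Difference quotients are read as derivatives at $y=0$. Note that \emph{the integrand is non-negative if $\theta$ is non-decreasing and $g\ge0$}. If $\gamma>0$, centring gives
$$\K g(z)=\int\frac{g(z+y)-g(z)}y\Lambda(dy),\qquad \K e^{pz}=k(p)e^{pz},\qquad k'(p)=\int e^{py}\Lambda(dy).$$

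We fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Positive constants $c,C$ depend only on $U$ and $L$ unless stated otherwise. From \cite[Chapter 1]{BGT} we use the uniform convergence theorem, Potter's bounds and Karamata's theorems. In particular, a non-decreasing function $J$ on $[0,\infty)$ varies regularly with index $\alpha\ge0$ if and only if its Laplace--Stieltjes transform $\hat J$ varies regularly at $0$ with index $-\alpha$, and then $\hat J(1/v)\sim\Gamma(1+\alpha)J(v)$.

\section{Heuristic form of the rate and comparison with the Gaussian and stable cases}\label{s:main}

We begin with a heuristic argument, which is not used in the proofs. Suppose that $u$ rises from $0$ to $1$ across the barrier and that $g=u'$ solves $\G g=\lambda$. Dynkin's formula then suggests $\E\tau\approx1/\lambda$. On the slope of the well, $r$ is large and changes slowly. An exponential ansatz leads to $k((\ln g)')\approx r$, that is, to $g\approx e^S$ up to an amplitude. Near $0$ and near $n$ the drift is linear, and the equation can be solved by Laplace transforms. Matching the three pieces determines $\lambda$.

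The outcome depends on the number of jumps needed to climb the main part of the slope, which is of the order of $k^2/k'$ at $p=\phi(n)$. Under (L) this number diverges and the Laplace integrals become Gaussian. Under (C) it stays bounded and they become Gamma integrals. Under (H) a single jump connects the two linear zones. Accordingly, put
$$F(v)=vG(v/M)G(v/N),\qquad G(\alpha)=\frac{\alpha^\alpha e^{-\alpha}}{\Gamma(1+\alpha)},$$
and define
\begin{equation}\label{rate}
\lambda=F_\e e^{-S_\e},\qquad S_\e=\frac1\e\int_0^s\phi\Big(\frac{U'(x)}\e\Big)dx,\qquad
F_\e=\begin{cases}\kappa(s/\e)&\text{under (H)},\\ F(\ki)&\text{under (C)},\\ \sqrt{MN}/2\pi&\text{under (L)}.\end{cases}
\end{equation}
Note that $S_\e=S(n)$. The three prefactors are values of one function: $F(v)\sim v$ as $v\to0$, and $F(\infty)=\sqrt{MN}/2\pi$ by Stirling's formula.

\begin{theorem}\label{t:U}
In case (U), as $\e\to0$,
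$$\E_x\tau(\e)=\frac{1+o(1)}\lambda,\qquad \P_x(\lambda\tau(\e)>t)\to e^{-t},\quad t\ge0,$$
uniformly for $x$ in compact subsets of $(-\infty,s)$.
\end{theorem}

\begin{theorem}\label{t:B}
In case (B), let $\lambda_+$ be the rate \eqref{rate}, let $\lambda_-$ be the rate of the reflected pair, and put $\bar\lambda=\lambda_++\lambda_-$. Then $\bar\lambda\,\E_x\tau(\e)\to1$, and for every $\vartheta\ge0$
$$\E_x\big[e^{-\vartheta\bar\lambda\tau(\e)};\ \pm X^\e_{\tau(\e)}>0\big]=\frac{\lambda_\pm}{\bar\lambda}\cdot\frac1{1+\vartheta}+o(1),$$
uniformly for $x$ in compact subsets of $(-s_-,s)$. Thus the exit time is asymptotically exponential and independent of the side of exit.
\end{theorem}

\begin{prop}\label{p:ex}
Condition (H) holds if $\gamma<\infty$ and $\kappa$ is regularly varying with negative index, or if $\kappa(y)\sim Cy^\rho e^{-y^\alpha}$ with $0<\alpha<1$ and $\rho\in\mathbb R$. Condition (L) holds in each of the following cases:
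\begin{enumerate}
\item[(a)] $0<\gamma<\infty$ and $\kappa$ is regularly varying with positive index;
\item[(b)] $\nb\not\equiv0$ and $\nb(y)=O(y^{-Ay})$ as $y\to\infty$, for every $A$;
\item[(c)] $\nb\equiv0$ and $\sigma>0$.
\end{enumerate}
\end{prop}

Let us compare \eqref{rate} with the known laws.

1.\ For standard Brownian motion $\phi(v)=2v$, and \eqref{rate} is Kramers' formula.

2.\ For $\gamma=0$ we get $\E_x\tau\sim1/\nb(s/\e)$. This is the law of \cite{IP1,IP2}. It now includes the tails $\exp(-y^\alpha)$ for all $\alpha<1$.

3.\ Let $\nu(dy)=Cy^{\rho-1}e^{-\gamma y}dy$ for large $y$. For $\rho<1$, which includes tempered stable and variance gamma noise, Lemma \ref{l:HC} below gives
$$\lambda\sim\nb(s/\e)\exp\Big\{\Big(\frac1M+\frac1N\Big)\int_0^\gamma\frac{\ln\E e^{pL_1}}p\,dp\Big\}.$$
For $\rho=1$ the prefactor is $F(C/\gamma)$, and for $\rho>1$ it is Kramers' constant. The passage from one jump to many therefore takes place at the purely exponential tail.

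4.\ For $\nb(y)=\exp(-y^\alpha)$ with $\alpha>1$, we have $\phi(v)\sim\alpha(\alpha-1)^{1/\alpha-1}(\ln v)^{1-1/\alpha}$. So the leading term of $S_\e$ is the logarithmic law of \cite{IPW}. The shape of the well enters in the further terms. For a compensated standard Poisson process, for instance,
$$\e S_\e=s\ln\frac1\e+s\ln\ln\frac1\e+\int_0^s\ln U'(x)\,dx+o(1).$$

\section{Linearisation at the barrier and at the bottom of the well}\label{s:lin}

In this section we solve the two linear problems and find the behaviour of the solutions on the slope between them.

Let $\xi=\int_0^\infty e^{-Nt}dL_t$. Its law is invariant for the equation $d\xi_t=-N\xi_t\,dt+dL_t$ and is infinitely divisible with L\'evy measure $|K(y)|\,dy/(N|y|)$, see \cite[Section 17]{Sa}. Moreover $\E|\xi|^\beta<\infty$, and $\E e^{p\xi}=e^{\Psi(p)/N}$ for $0<p<\gamma$.

Fix a sign $\vs\in\{1,-1\}$ and a number $\delta\in(0,\frac12)$. Let $\zeta=-\vs\delta\zeta_1$, where $\zeta_1$ is independent of $\xi$ and has a fixed smooth density supported in $[1,2]$. Denote by $\varrho$ the density of $\zeta$ and by $f$ the density of $\xi+\zeta$. Put $f_n(z)=f(w)$.

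\begin{lemma}\label{l:bar}
We have
\begin{equation}\label{feq}
N\delta f_n\le\vs(\K f_n-Nwf_n)\le2N\delta f_n.
\end{equation}
Consequently $\vs\G f_n\ge-C\e w^2f_n$ on $[0,a/\e]$. If $g=f_n$ on $[n+1,\infty)$ and $\|g-f_n\|=O(\e^{\beta/2})$, then for fixed $R$ and small $\e$
\begin{equation}\label{top}
\vs\G g\ge-\e^{\beta/5}\quad\text{on }[n-R,a/\e].
\end{equation}
\end{lemma}

\begin{proof}
Test the invariance of the law of $\xi$ against the function $y\mapsto\P(\zeta>w-y)$. This gives
$$\K f_n=N\E[\xi\varrho(w-\xi)]=Nwf_n-N\E[(w-\xi)\varrho(w-\xi)],$$
and \eqref{feq} follows from the location of the support of $\varrho$. The second claim holds because $|r-Nw|\le C\e w^2$.

By \eqref{feq} and \eqref{Kb}, for large $|w|$,
$$|w|f(w)\le C_\delta\P(|\xi|\ge|w|/3)+C\sup_{|y|\ge|w|/2}|K(y)|\le C_\delta|w|^{-\beta}.$$
For $|w|\le\e^{-1/4}$ we have $|r-Nw|\le N\delta$, so that $\vs\G f_n\ge0$. For $w<-\e^{-1/4}$ we have $|r-Nw|f\le C|w|f=O(\e^{\beta/4})$. Finally, $\G(g-f_n)=O(\e^{\beta/2})$ on $[n-R,a/\e]$ by \eqref{Kb}.
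\end{proof}

At the bottom of the well we use
$$h(z)=\frac1M\int_0^\gamma e^{pz-\Psi(p)/M}dp,\qquad \tilde h(z)=\big(1-\chi(-z/\sqrt n)\big)h(z).$$
Both functions vanish if $\gamma=0$.

\begin{lemma}\label{l:well}
Uniformly for $-\sqrt n\le z\le n$,
$$\G\tilde h(z)=1-e^{\gamma z-\Psi(\gamma)/M}+(Mz-r(z))h(z)+O(n^{-1/2}),$$
where the exponential is read as $0$ if $\Psi(\gamma)=\infty$. For $z\le0$ we have $|\G\tilde h|\le C$, and $\int_{-\infty}^0\tilde h=O(\ln n)$.
\end{lemma}

\begin{proof}
Let $\gamma>0$. Since $\K e^{pz}=k(p)e^{pz}$,
$$\K h-Mzh=\int_0^\gamma\Big(\frac{k(p)}M-z\Big)e^{pz-\Psi(p)/M}dp=1-e^{\gamma z-\Psi(\gamma)/M}.$$
For $z<0$ we have $h\le C/|z|$ and $h'\le C/z^2$. Thus $h-\tilde h$ and its derivative are $O(n^{-1/2})$. So is $\K(h-\tilde h)$, because $|K|$ is integrable at infinity. It remains to note that $|r|\le C|z|$ on $[-2\sqrt n,0]$.
\end{proof}

Under (H), write $\nb_1(y)=\nb(y\vee1)$. We shall use that
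\begin{equation}\label{conv}
\omega_0(R):=\sup_{w\ge0}\frac1{\nb_1(w)}\int_0^w\frac{\nb_1(y)\nb_1(w-y)}{R+y}\,dy\to0,\qquad R\to\infty.
\end{equation}
Indeed, by symmetry it suffices to integrate over $[0,w/2]$. Bounded values of $y$, or of $w$, contribute $O(1/R)$. The rest is controlled by (H).

\begin{lemma}\label{l:HC}
Fix $\delta$ and let $w,z\to\infty$. Under (H) we have $\Psi(\gamma)<\infty$, $\lambda\sim\nb(n)e^{\Psi(\gamma)(1/M+1/N)}$, and
$$Nwf(w)\sim\E e^{\gamma\zeta}\,e^{\Psi(\gamma)/N}\nb(w),\qquad Mzh(z)\sim e^{\gamma z-\Psi(\gamma)/M}\quad(\text{if }\gamma>0).$$
Under (C) we have $\Psi(\gamma)=\infty$ and
$$Nwf(w)\sim\E e^{\gamma\zeta}\,\ki G(\ki/N)e^{-S_N(w)},\qquad Mzh(z)\sim\frac{e^{S_M(z)}}{G(\ki/M)}.$$
In this case $e^{\gamma w}f(w)$ and $e^{-\gamma z}h(z)$ vary regularly, with indices $\ki/N-1$ and $-\ki/M-1$. In both cases $h'\le\gamma h$, and $|f'(w)|\le C_\delta f(w)$ for large $w$.
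\end{lemma}

\begin{proof}
Write $\xi=Y+Y'$ with independent summands, where $Y$ is compound Poisson with L\'evy measure $\nb(y)\I{y>1}dy/(Ny)$. Apart from an atom at $0$, $Y$ has a bounded density $j$, which satisfies
\begin{equation}\label{volt}
Nwj(w)=\E[\nb(w-Y);\ Y<w-1].
\end{equation}

\emph{Case (H).} Fatou's lemma gives $\int_1^\infty\kappa(u)\,du/u<\infty$, that is, $\Psi(\gamma)<\infty$. Since $\int_0^\infty(\gamma-\phi(v))\,dv=\Psi(\gamma)$ and $r\ge cD$ on $[0,n]$, dominated convergence yields
$$\gamma n-S_\e\to\Psi(\gamma)(1/M+1/N).$$
This is the claim on $\lambda$. The claim on $h$ follows from the continuity of $\Psi$ at $\gamma$.

Let $\Phi(x)=\sup_{1<w\le x}wj(w)/\nb(w)$. Splitting \eqref{volt} at $Y=R$ gives $N\Phi(x)\le C_R+2\omega_0(R)\Phi(x)$, so $\Phi$ is bounded. The same splitting, with $w\to\infty$ and then $R\to\infty$, shows that $Nwj(w)\sim\E e^{\gamma Y}\nb(w)$.

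\emph{Case (C).} As $t\downarrow0$ we have $k(\gamma-t)\sim\ki/t$ and $k'(\gamma-t)\sim\ki/t^2$. Hence
\begin{equation}\label{phiC}
\gamma-\phi(v)\sim\ki/v,\qquad \phi'(v)\sim\ki/v^2.
\end{equation}
Moreover, $\Theta_M(t)=e^{-\Psi(\gamma-t)/M}$ varies regularly at $0$ with index $\alpha=\ki/M$. The identity $S_M(z)=pz-\Psi(p)/M$, at $p=\gamma-(\alpha+o(1))/z$, gives
\begin{equation}\label{SC}
e^{S_M(z)}\sim e^{\gamma z}e^{-\alpha}\alpha^\alpha\,\Theta_M(1/z).
\end{equation}
By Karamata's theorem, $Mzh(z)\sim e^{\gamma z}\Gamma(1+\alpha)\Theta_M(1/z)$. This proves the claim on $h$.

The function $J(v)=\E[e^{\gamma Y};Y\le v]$ has the transform $\hat J(t)\sim1/(\Theta_N(t)\,\E e^{\gamma Y'})$. By Karamata's theorem and \eqref{SC} with $N$ in place of $M$, it varies regularly and
$$J(w)\,\E e^{\gamma Y'}\sim G(\ki/N)e^{\gamma w-S_N(w)}.$$
By \eqref{volt}, $Nwe^{\gamma w}j(w)=\int_{[0,w-1)}\kappa(w-v)\,dJ(v)\sim\ki J(w)$.

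\emph{Passage from $j$ to $f$.} We have
$$f(w)=\P(Y=0)\,\E\varrho(w-Y')+\int j(w-y)\,\E\varrho(y-Y')\,dy.$$
The upper tail of $Y'$ decays faster than every exponential. In both cases $j(w-y)/j(w)\to e^{\gamma y}$, and this ratio is at most $C(1+e^{(\gamma+1)y})$ for large $w$. Hence $f\sim\E e^{\gamma(Y'+\zeta)}j$. The same argument with $\varrho'$ bounds $f'$.
\end{proof}

Now assume (L), and let $k,k',\ell$ stand for the values at a point $p$ close to $\gamma$. The first inequality in (L) gives
\begin{equation}\label{mom}
\int e^{py+|y|/\ell}\Lambda(dy)\le4k'.
\end{equation}
In particular, at least $4/5$ of the mass $k'$ of $e^{py}\Lambda(dy)$ lies in $[-3\ell,3\ell]$. The function $k'$ is log-convex. Therefore, for $j=1,2$,
\begin{equation}\label{loc}
\tfrac12k'\le k'(q)\le2k'\ \text{ if }|q-p|\le\tfrac1\ell,\qquad |k^{(j+1)}(q)|\le C\ell^jk'\ \text{ if }|q-p|\le\tfrac1{2\ell}.
\end{equation}
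Integration over $[p-1/\ell,p]$ gives the first of the following bounds. The others then follow from (L):
\begin{equation}\label{poly}
k'\le2\ell k,\qquad k'/\ell^2\ge\tfrac12k^\beta,\qquad k^{-2/\beta}\le k'\le8k^{2-\beta}.
\end{equation}
If $\gamma<\infty$, the last bound implies $k(p)\ge c(\gamma-p)^{-1/(1-\beta)}$. So $\Psi(\gamma)=\infty$ in any case.

The next lemma is a local limit theorem under exponential tilting, in the spirit of \cite{BKR}.

\begin{lemma}\label{l:L}
Assume (L) and let $\delta=W^{-1-1/\beta}$. As $z\to\infty$, and as $W\to\infty$ uniformly for $w\in[W/2,3W]$,
$$h(z)\sim\sqrt{\frac{2\pi\phi'(Mz)}M}\;e^{S_M(z)},\qquad f(w)\sim\sqrt{\frac{N\phi'(Nw)}{2\pi}}\;e^{-S_N(w)}.$$
\end{lemma}

\begin{proof}
For $h$, let $p=\phi(Mz)$ and substitute $q=p+t\sqrt{M/k'}$ in the defining integral. The exponent $qz-\Psi(q)/M-S_M(z)$ is concave in $t$. It converges to $-t^2/2$ by \eqref{loc}, since $\ell/\sqrt{k'}\to0$. Concavity provides an integrable majorant.

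For $f$, let $p=\phi(Nw)$. Then $\delta p\to0$ and $\delta/\sqrt{k'}\to0$. Fourier inversion gives
$$f(w)=\frac{e^{-S_N(w)}}{2\pi}\int\exp\Big\{\frac1N\int\frac{e^{ity}-1-ity}{y^2}\,e^{py}\Lambda(dy)\Big\}\,\E e^{(p+it)\zeta}\,dt.$$
The last factor is bounded by $C/(1+\delta^2t^2)$. For $t=t'\sqrt{N/k'}$ with fixed $t'$, the integrand tends to $e^{-t'^2/2}$ by \eqref{mom}. For $|t|\le1/\ell$, the part $|y|\le3\ell$ shows that its modulus is at most $Ce^{-ck't^2}$. By (L), the range $|t|\ge1/\ell$ contributes at most $C\delta^{-1}e^{-k^\beta/N}=o(1/\sqrt{k'})$.
\end{proof}

\section{Approximate solutions across the well}\label{s:app}

We now join the two linear solutions. Below, $o(1)$ refers to $\e\to0$ with all other parameters fixed. Note that $\lambda=O(\e^\beta)$ in all three regimes.

\begin{prop}\label{p:main}
There is a constant $C$ with the following property. For every small $\eta>0$ and each sign $\vs$, there are $W\ge1/\eta$ and $R$, and for all small $\e$ there are functions $g,\theta\in C^1_b$, such that:
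\begin{enumerate}
\item[(i)] $\theta$ is non-decreasing and $|\theta|\le C\eta$;
\item[(ii)] $g\ge0$, $rg$ is bounded on $I/\e$, $|\int g-1|\le\eta$, and $\int_{-\infty}^{x/\e}g+\int_{a/\e}^\infty g\to0$ for each $x<s$;
\item[(iii)] on $I/\e$,
$$\vs(\G g-\lambda)+\tfrac12\Cm g\ge-\eta\lambda-C\lambda\I{|z|>W}-\e^{\beta/5}\I{z\ge n-R}.$$
\end{enumerate}
\end{prop}

For $z>W$, then, we only need to control the sign of $\G g$, up to an error $O(\lambda)$. We treat the three regimes in turn.

\subsection{Heavy tails}

Put $q(z)=\nb_1(w\wedge n)$. This function is non-decreasing, and $q(z+1)\le Cq(z)$. We write $\omega(W)$ for quantities that tend to $0$ as $W\to\infty$, for fixed $\delta$ and uniformly in small $\e$.

\textbf{Step 1.} We show that if $\Delta$ vanishes on $[n+1,\infty)$ and $|\Delta|+|\Delta'|\le q/(W+D)$, then
\begin{equation}\label{class}
|\K\Delta|\le\omega(W)\,q\quad\text{on }(-\infty,n].
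\end{equation}
Use \eqref{Kb}. The local term and the points $z+y\in[n,n+1]$ contribute at most $Cq(z)/W$. If $y<0$ or $z+y\le0$, then $q(z+y)\le q(z)$. In that case we use $|K(y)|\le C|y|^{-\beta}$ and H\"older's inequality, which give
$$\int_{|y|>1}\frac{|K(y)|\,dy}{W+D(z+y)}\le CW^{-\beta/2}.$$
There remain the upward jumps into $[0,n]$. As $\nb$ is monotone, we may assume $z\ge0$. Then
$$\frac1{W+D(z+y)}\le\frac1{W+y}+\frac1{W+w-y},$$
and these jumps contribute at most $2\omega_0(W)q(z)$ by \eqref{conv}.

\textbf{Step 2.} Let $m=Nw/r$ on $(0,n]$. Continue it in $C^1$ so that $m=1$ on $[n+1,\infty)$ and $|m-1|+|m'|\le C\e$ on $[n,n+1]$. Define
$$g=\chi(z/W)\,mf_n+\Delta_0,\qquad \Delta_0=\lambda\big(1-\chi(z/W)\big)\tilde h,\qquad \Delta=\chi(z/W)\,mf_n-f_n.$$
On $[n/2,n]$ we have $|m-1|\le C\e w$ and $|m'|\le C\e$. On $[W,n/2]$ we have $m+|m'|\le Cn/z$. By Lemma \ref{l:HC}, $|\Delta|+|\Delta'|\le C_\delta q/(W+D)$, so \eqref{class} applies to $\Delta$. The same bounds, together with $\nb(y)\le Cy^{-\beta}$, give $\|g-f_n\|=O(\e^\beta\ln n)$. This proves (ii), and by \eqref{top} it proves (iii) for $z\ge n-R$.

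Suppose that $\gamma>0$. Then $h+h'\le Ce^{\gamma z^+}/(1+|z|)$, and $q\asymp\lambda e^{\gamma z^+}$ on bounded sets. Also $|K|$ is integrable at infinity, and $\int_1^\infty\kappa(y)\,dy/(W+y)\to0$ as $W\to\infty$. Hence \eqref{Kb} yields
$$|\K\Delta_0|\le\omega(W)q\quad\text{for }z\ge W,\qquad |\K\Delta_0-\lambda\K\tilde h|\le\omega(W)q\quad\text{for }z\le W.$$

\textbf{Step 3.} Put $Q=e^{\Psi(\gamma)/N}\nb(w)$, and let $\mathcal R$ denote any term bounded by $(C\delta+\omega(W))q$. If $R$ is large, depending on $\delta$, then Lemmas \ref{l:bar} and \ref{l:HC} show that both $\K f_n$ and $Nwf_n$ equal $Q+\mathcal R$ for $w\ge R$. On bounded sets $Q\sim\lambda e^{\gamma z-\Psi(\gamma)/M}$.

For $z\le W$ we obtain $\G g=Q+\lambda\G\tilde h+\mathcal R$. By Lemma \ref{l:well}, this is $\lambda+o(\lambda)+\mathcal R$ on $[-W,W]$, and $O(\lambda)$ to the left of $-W$.

For $W\le z\le n-R$ we have $\K g=Q+\mathcal R$ and
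$$rg=\chi(z/W)Nwf_n+\big(1-\chi(z/W)\big)\lambda rh.$$
If $\gamma>0$, this is $Q+\mathcal R$ by Lemma \ref{l:HC}. If $\gamma=0$, there is an additional term $O(\lambda)$ on $[W,2W]$. In both cases $\G g=O(\lambda)+\mathcal R$.

Finally, choose $R_0$ with $\P(|\xi|\le R_0-1)\ge\frac12$ and put $\theta=-\eta\chi(w/R_0)$. The jumps into $[n-R_0,n+R_0]$ give
$$\Cm g\ge c\eta q\quad\text{on }[0,n-3R_0],$$
with $c$ independent of $\delta$ and $W$. For $z\le0$ we have $q\le C\lambda$. So (iii) follows if we first take $\delta$ small compared with $\eta$, and then $R$ and $W$ large. \qed

\subsection{Critical tails}

Choose $\delta$ so small that $\lambda'=\lambda\,\E e^{\gamma\zeta}$ satisfies $|\lambda'-\lambda|\le\eta\lambda/2$. Let $W=R\ge1/\eta$ be so large that the asymptotics of Lemma \ref{l:HC} hold within a factor $2$ beyond $R/2$. In Steps 1--3, constants in errors that vanish with $\e$ may depend on $\delta$ and $R$. Put
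\begin{align*}
m_0(z)&=\frac{Mz}{r(z)}\exp\Big\{-\ki\int_0^z\Big(\frac1{r(v)}-\frac1{Mv}\Big)dv\Big\},&&0\le z\le2n/3,\\
m_1(z)&=\frac{Nw}{r(z)}\exp\Big\{\ki\int_z^n\Big(\frac1{r(v)}-\frac1{N(n-v)}\Big)dv\Big\},&&n/3\le z\le n.
\end{align*}
These are positive $C^1$ functions of $\e z$, with $m_0(0)=m_1(n)=1$. Continue them as before, by the value $1$ for $z\le-1$ and for $z\ge n+1$ respectively. Define
$$g=\big(1-\chi(3z/n)\big)\lambda'\tilde h\,m_0+\chi(3z/n)f_nm_1.$$
Then $\|g-f_n\|=O(\e)$. This gives (ii), and it gives (iii) for $z\ge n-R$.

\textbf{Step 1.} \emph{The slope.} Let $\e z$ range over a compact subset of $(0,s)$. By \eqref{phiC},
$$S(z)-S_M(z)=-\ki\int_0^z\Big(\frac1{r(v)}-\frac1{Mv}\Big)dv+o(1),$$
and there is an analogous relation at the barrier. So Lemma \ref{l:HC} gives
$$\lambda'hm_0\sim\frac{\lambda'e^{S(z)}}{G(\ki/M)\,r(z)},\qquad f_nm_1\sim\E e^{\gamma\zeta}\,\ki G(\ki/N)\,\frac{e^{S(z)-S(n)}}{r(z)}.$$
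The right-hand sides coincide, by the definition \eqref{rate} of $\lambda$. Thus, with a constant $c_\e$,
$$e^{-\gamma z}g(z)\sim c_\e B(\e z),\qquad B(x)=\frac1{U'(x)}\exp\Big\{-\ki\int_{s/2}^x\frac{dv}{U'(v)}\Big\}.$$
Note that $U'(x)B(x)=\ki\int_x^sB$.

The local term and the downward jumps in $\K g$ are $O(g(z))$. By Karamata's theorem, for small $t>0$ the integral of $e^{-\gamma z}g(z)$ over $\{w\le tn\}$ is at most $Ct^{\ki/N}nc_\e$ once $\e$ is small. Hence the upward jumps contribute
$$e^{\gamma z}\int_1^\infty\kappa(y)e^{-\gamma(z+y)}g(z+y)\,dy\sim e^{\gamma z}c_\e\e^{-1}\ki\int_{\e z}^sB\sim r(z)g(z).$$
We conclude that $\G g=o(ng)$, uniformly for $\e z$ in compact subsets of $(0,s)$.

\textbf{Step 2.} \emph{The two ends.} Fix $0<\beta_1<\min(1,\ki/M)$. Put $H(z)=e^{-\gamma z}h(z)$ and $\Delta=g-\lambda'\tilde h$. Then $\Delta=0$ for $z\le-1$, and $|\Delta|+|\Delta'|\le C\e(1+|z|)\lambda h$ on $[-1,n/3]$. Moreover $\int_{n/3}^\infty e^{-\gamma z}|\Delta|\,dz\le C\lambda nH(n)$. By Potter's bounds, for $0\le z\le n/4$,
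$$\int_z^n\e(1+v)H(v)\,dv+nH(n)\le C\big(\e(1+z)\big)^{\beta_1}(1+z)H(z).$$
So \eqref{Kb} and Lemma \ref{l:well} give
$$\G g=\lambda'+o(\lambda)+O\big((\e D)^{\beta_1}Dg\big),\qquad R\le z\le n/4.$$
For $z\le R$ they give $\G g=\lambda'\G\tilde h+o(\lambda)$, which proves (iii) there.

At the other end, $g-f_n$ vanishes for $w\le-1$. For $-1\le w\le n/3$, this difference and its derivative are at most $C\e(1+|w|)(f+|f'|)(w)$. For $w\ge n/3$ it is at most $n^Ce^{-\gamma n/3}$. By \eqref{Kb} and the regular variation of $e^{\gamma w}f(w)$, we get $|\G(g-f_n)|\le C\e w^2f_n$ for $R\le w\le n/4$. With Lemma \ref{l:bar},
$$\vs\G g\ge-C\e D^2g,\qquad R\le w\le n/4.$$

\textbf{Step 3.} \emph{The multiplier.} Let $\theta'=\eta\e^{\beta_1/2}(1+D)^{\beta_1/2-1}$ on $[0,n]$, cut off continuously outside $[-1,n+1]$, and let $\theta(0)=0$. Then (i) holds. For $R\le z\le n-R$, the jumps $y\in[D/4,D/2]$ give
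$$\Cm g\ge c\eta(\e D)^{\beta_1/2}Dg,$$
with $c$ independent of $\e$. If $\e_1$ is small enough, half of this quantity dominates the errors of Step 2 where $\e D\le\e_1$. For small $\e$ it dominates the error of Step 1 where $\e D\ge\e_1$. This proves (iii). \qed

\subsection{Light tails}

Let $W$ be large, $\delta=W^{-1-1/\beta}$ and $R=2W$. For $0<z<n$ put
$$b(z)=\sqrt{\frac{N\phi'(r(z))}{2\pi}}\;e^{S(z)-S(n)}.$$
We join the functions
$$g_1=\lambda\tilde h,\qquad g_2=\chi(8z/W)\chi(8w/W)\,b,\qquad g_3=f_n$$
with the weights $\chi_1=1-\chi(z/W)$, $\chi_3=1-\chi(w/W)$ and $\chi_2=1-\chi_1-\chi_3$. That is, $g=\sum_i\chi_ig_i$. Define $\theta$ by $\theta(0)=0$ and
$$\theta'=\eta W^\beta(W+D)^{-1-\beta}.$$
Then (i) holds, and $|\chi_i'|\le C\theta'/\eta$.

Let $D^*=1+D$ on $[0,n]$ and $D^*=1$ elsewhere. Chernoff's bound gives, for $w\le2W$,
$$f(w)\le C\delta^{-1}\P(\xi\ge w-2\delta)\le W^Ce^{-S_N(w^+)}.$$
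Together with Lemma \ref{l:L} and \eqref{poly}, this shows that for small $\e$
\begin{equation}\label{env}
g+g_2\le(WD^*)^Ce^{S-S(n)}\ \text{ on }\mathbb R,\qquad b\ge cD^{-1}e^{S-S(n)}\ \text{ on }[W/2,n-W/2].
\end{equation}
Property (ii) follows from \eqref{env} and Lemma \ref{l:well}, because $\int\chi_3f_n$ is close to $1$ for large $W$.

In Steps 1 and 2, $z\in[W,n-W]$ is fixed, $p=\phi(r(z))$, and $k,k',\ell$ are evaluated at $p$. Thus $k=r(z)\asymp D$. Put $\rho=c_1k'/\ell$, with a small constant $c_1$. By \eqref{loc} and \eqref{poly},
$$\rho\le D/4,\qquad \rho/\ell\ge cD^\beta,\qquad 1/\rho\le D^C,\qquad |\phi(k+v)-p|\le\tfrac1{2\ell}\ \text{ for }|v|\le C_1\rho.$$

\textbf{Step 1.} \emph{Long jumps.} Let $y\ge\rho$ and $q=\phi(k+C_1y)$. Since $qy\ge2$, the L\'evy--Khintchine formula gives $\nb(y)\le2qk(q)e^{-qy}$. Moreover,
$$qy-S(z+y)+S(z)\ge\int_0^y\big(q-\phi(k+C_1v)\big)dv=C_1\int_0^yv\,\phi'(k+C_1v)\,dv.$$
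The part $v\le\rho$ of the last integral is at least $c\rho^2/k'\ge cD^\beta$. If $y\ge D$, the part $v\ge y/2$ is at least $cy^\beta$, because $\phi'(v)\ge v^{\beta-2}/8$ for large $v$. Therefore
\begin{equation}\label{up}
\nb(y)e^{S(z+y)-S(z)}\le Ce^{-c(D+y)^\beta},\qquad y\ge\rho.
\end{equation}
The same proof applies to $S_M$ in place of $S$.

Now let $z'\le z-\rho$. Then $S(z)-S(z')\ge\rho/\ell\ge cD^\beta$. If in addition $z'\ge0$ and $D(z')>2D$, then $[z',z]$ contains $[z',z'+D(z')/2]$, and so $S(z)-S(z')\ge cD(z')$. In all cases $S(z)-S(z')\ge c(D+D^*(z'))^\beta$. Also $\int_{y<-\rho}|K|\le C(1+1/\rho)$. Combining these bounds with \eqref{env} and \eqref{up}, we obtain
\begin{equation}\label{far}
\int_{|y|\ge\rho}|K(y)|\,(g+g_2)(z+y)\,dy\le Ce^{-cD^\beta}b(z).
\end{equation}

\textbf{Step 2.} \emph{The slope.} We show that
\begin{equation}\label{wkb}
|\G g_2(z)|\le Ck'D^{-1-\beta}b(z).
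\end{equation}
Put $\alpha=-\frac12\ln k'(S')$. For $|y|\le\rho$ write $b(z+y)=b(z)e^{py+\mathcal E(y)}$, where
$$\mathcal E(y)=\alpha(z+y)-\alpha(z)+S(z+y)-S(z)-py.$$
We have $S''=r'/k'(S')$. By \eqref{loc}, on $[z-\rho,z+\rho]$,
$$|S''|\le\frac C{k'},\qquad |\alpha'|\le\frac{C\ell}{k'},\qquad |S'''|+\frac{|\alpha''|}\ell\le C\Big(\frac\e{k'}+\frac\ell{k'^2}\Big).$$
Hence $|\mathcal E(y)|\le C|y|(\ell+|y|)/k'\le|y|/(2\ell)$ if $c_1$ is small and $W$ is large. It follows that
$$\Big|\frac{e^{\mathcal E(y)}-1}y-\alpha'(z)-\frac{S''(z)}2y\Big|\le C|y|(\ell+|y|)\Big(\frac\e{k'}+\frac{\ell+|y|}{k'^2}\Big)e^{|y|/(2\ell)}.$$
Since $r(z)=k(p)$,
$$\frac{\G g_2(z)}{b(z)}=\int\Big(\frac{g_2(z+y)}{b(z)}-e^{py}\Big)\frac{\Lambda(dy)}y.$$
The main terms cancel, by the choice of $\alpha$:
$$\int\Big(\alpha'(z)+\frac{S''(z)}2y\Big)e^{py}\Lambda(dy)=\alpha'(z)k'+\tfrac12S''(z)k''(p)=0.$$
By \eqref{mom}, the remainder on $|y|\le\rho$ is at most $Ck'(\e\ell^2/k'+\ell^3/k'^2)$. This is at most $Ck'D^{-1-\beta}$, by (L), \eqref{poly} and $\e\le C/D$. By \eqref{mom} and \eqref{far}, all terms with $|y|>\rho$ contribute $O(e^{-cD^\beta})$. This proves \eqref{wkb}.

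\textbf{Step 3.} \emph{Matching.} If $z\le2W$, then $K(z'-z)\le K(z'-2W)$ for $z'>2W$. Apply \eqref{up} at the point $2W$, to both $S$ and $S_M$. It shows that there is $W'\ge3W$, independent of $\e$, with
\begin{equation}\label{tail1}
\int_{z'\ge W'}K(z'-z)\,(g+g_1+g_2)(z')\,dz'\le\eta\lambda/2,\qquad z\le2W.
\end{equation}
As $\e\to0$, we have $S(z)\to S_M(z)$ and $S(n)-S(n-w)\to S_N(w)$ locally uniformly. Moreover $\lambda e^{S(n)}=\sqrt{MN}/2\pi$. So Lemma \ref{l:L} shows that, for large $W$ and then small $\e$, the ratio $g_1/b$ is as close to $1$ as we wish on $[W/2,W']$. The same holds for $g_3/b$ on $\{W/2\le w\le3W\}$. Consequently $|g_i-g|\le\eta^2g$ on $A_i$, where
$$A_1=(-\infty,W'],\qquad A_2=[W/2,n-W/2],\qquad A_3=[n-3W,\infty).$$
Each $A_i$ contains the support of $\chi_i$.

For $z\in[W,n-W]$, the jumps $|y|\le3\ell$ now give
\begin{equation}\label{margin}
\Cm g(z)\ge c\eta W^\beta k'D^{-1-\beta}b(z).
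\end{equation}
For large $W$, the right-hand sides of \eqref{far} and \eqref{wkb} are therefore at most $\eta\,\Cm g(z)$.

\textbf{Step 4.} \emph{Gluing.} We have
$$\G g(z)=\sum_i\chi_i(z)\G g_i(z)+\int\frac{\Delta(z,z+y)}y\Lambda(dy),$$
where
$$\Delta(z,z')=g(z')-\sum_i\chi_i(z)g_i(z')=\sum_i\big(\chi_i(z')-\chi_i(z)\big)(g_i-g)(z').$$
The three terms $\chi_i\G g_i$ satisfy the bounds needed for (iii), by Lemma \ref{l:well}, by \eqref{wkb} and \eqref{margin}, and by \eqref{top}. It remains to bound the integral by $C\eta\,\Cm g+\eta\lambda/2$.

Suppose first that $z'\in A_i$ for every $i$ with $\chi_i(z)>0$. Then $|\Delta(z,z')|\le C\eta|\theta(z')-\theta(z)|g(z')$. Such pairs contribute at most $C\eta\,\Cm g(z)$. The other pairs are of three kinds.

(a) Let $z\le2W$ and $z'>W'$. These pairs are covered by \eqref{tail1}.

(b) Let $w\le2W$ and $w':=n-z'>3W$. Here $|\Delta|\le(g+g_2+g_3)(z')$. By \eqref{env} and Chernoff's bound,
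$$\int_{w'>3W}(g+g_2+g_3)\,dz'\le W^Ce^{-S_N(3W)}+o(1).$$
On $\{9W/4\le w'\le5W/2\}$ we have $g(z')\ge cW^{-1}e^{-S_N(5W/2)}$ and $\theta(z)-\theta(z')\ge c\eta$. Moreover, $|K(z'-z)|$ is at least as large on this set as anywhere on $\{w'>3W\}$. So these pairs contribute at most $\eta^{-1}W^Ce^{-cW}\Cm g(z)$.

(c) In the remaining case $z\in[W,n-W]$ and $z'\notin A_2$. Then $|z'-z|\ge D/2\ge\rho$ and $|\Delta|\le C(g+g_2)(z')$. These pairs are covered by \eqref{far} and \eqref{margin}.

This proves (iii) and completes the proof of Proposition \ref{p:main}. \qed

\section{The law of $\tau(\e)$}\label{s:law}

To use Proposition \ref{p:main}, we need to know that the process spends almost all its time at the bottom of the well. Let $x$ range over a compact set as in the theorems.

\begin{lemma}\label{l:occ}
For fixed $R$ and small $\e$,
$$\E_x\int_0^\tau\I{Z_t\ge n-R}\,dt\le C_R\ln n.$$
Moreover, there is a function $\omega(W)\to0$ such that for fixed $W\ge1$, small $\e$, and all $\alpha\ge0$ and $t_0>0$,
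$$\E_x\int_0^{\tau\wedge t_0}e^{-\alpha t}\I{|Z_t|>W}\,dt\le\omega(W)J+C_W\ln n,\qquad J=\E_x\int_0^{\tau\wedge t_0}e^{-\alpha t}dt.$$
\end{lemma}

\begin{proof}
In each regime $L_1$ is unbounded above. On $\{L_1>A+2\}$, restart the path at a rational time at which it is within $1$ of its infimum on $[0,1]$. This shows that for each $A$ there is $t_A\le1$ with
$$\P\big(L_{t_A}\ge A,\ \inf_{t\le t_A}L_t\ge-1\big)>0.$$
The process $v=Z-n$ solves $dv=a_tv\,dt+dL$ with $c\le a_t\le C$, as long as $n/2\le Z\le a/\e$. Start from $v_0\ge-R$. On the event above, Gronwall's inequality gives $v\ge-C(R+1)$ up to time $t_A\wedge\tau$. Hence either $\tau\le t_A$ or $v_{t_A}\ge A-C(R+1)$.

Next choose $A_0$ so that $\inf_t\int_0^te^{-cu}dL_u\ge1-A_0$ with probability at least $\frac12$. On this event, a start from $v_0\ge A_0$ leads to $v_t\ge e^{ct}$ until $\tau$. Taking $A$ large, we see that from every $z\ge n-R$ the exit occurs within time $T=C\ln n$ with probability at least $c_R>0$. By the Markov property,
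$$c_R\P_x(\tau>t,\ Z_t\ge n-R)\le\P_x(t<\tau\le t+T).$$
Integration in $t$ gives the first claim. In case (B) it also holds at the left barrier.

For the second claim, put $V_y(z)=\frac12\ln(1+(z-y)^2/W^2)$ and
$$V=3V_0-V_n-V_{-s_-/\e}+C\ln n,$$
omitting the third term in case (U). For a suitable $C$ we have $V\ge0$ on $\mathbb R$, and $V(x/\e)=O(\ln n)$. Since $|V(z+y)-V(z)|\le5\ln(1+|y|/W)$, $|V'|\le C/W$ and $|V''|\le C/W^2$, the generator of $L$ applied to $V$ tends to $0$ uniformly as $W\to\infty$.

For $W\le z\le n-W$ we have $V'\ge1/(2D)$, so that $rV'\ge c$. The same bound holds on the left slope, which is $\{z\le-W\}$ in case (U) and $\{W-s_-/\e\le z\le-W\}$ in case (B). On $[-W,W]$ we have $rV'\ge-CW\e$. On the rest of $I/\e$ we have $|rV'|\le C$, and the expected time spent there is at most $C_W\ln n$. Dynkin's formula for $e^{-\alpha t}V(Z_t)$, with localisation, now gives the claim.
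\end{proof}

\begin{proof}[Proof of Theorems \ref{t:U} and \ref{t:B}]
In case (U) put $\bar\lambda=\lambda_+=\lambda$. Take $g$ and $\theta$ from Proposition \ref{p:main}, and set
$$u(z)=\int_{-\infty}^z(1+\vs\theta)g.$$
Then $0\le u\le2$, $u=o(1)$ at $x/\e$ and on $[-W,W]$, and $u(Z_\tau)=\I{X^\e_\tau>a}+O(\eta)+o(1)$. By \eqref{comm},
$$\vs(\G u'-\lambda_+)=(1+\vs\theta)\,\vs(\G g-\lambda_+)+\theta\lambda_++\Cm g.$$
So (iii) yields
$$\vs(\G u'-\lambda_+)\ge-C\eta\lambda_+-C\lambda_+\I{|z|>W}-2\e^{\beta/5}\I{z\ge n-R}.$$
Apply Dynkin's formula to $e^{-\alpha t}u(Z_t)$ with $\alpha=\vartheta\bar\lambda$. Use Lemma \ref{l:occ}, and recall that $(\bar\lambda+\e^{\beta/5})\ln n\to0$. We obtain
\begin{equation}\label{dyn}
\vs\Big(\E_x\big[e^{-\alpha(\tau\wedge t_0)}u(Z_{\tau\wedge t_0})\big]-\lambda_+J\Big)\ge-C\big(\eta+\omega(W)+o(1)\big)(\lambda_++\alpha)J-o(1),
\end{equation}
uniformly in $t_0$.

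Take $\vs=1$, $\alpha=0$ and $\eta$ small, and let $t_0\to\infty$. This gives $\lambda_+\E_x\tau\le C$. In case (B) the same holds for $\lambda_-$, so $\bar\lambda\,\E_x\tau\le C$. Now let $t_0\to\infty$ in \eqref{dyn} for both signs. As $\eta$ is arbitrary and $W\ge1/\eta$,
$$\E_x[e^{-\alpha\tau};\ X^\e_\tau>a]=\lambda_+J+o(1),\qquad J=\E_x\int_0^\tau e^{-\alpha t}dt.$$
In case (B), add the reflected relation. In both cases $\E_xe^{-\alpha\tau}=\bar\lambda J+o(1)$. On the other hand, $\E_xe^{-\alpha\tau}=1-\vartheta\bar\lambda J$. Hence $\bar\lambda J\to1/(1+\vartheta)$.

For $\vartheta=0$ this is the assertion on the mean. For general $\vartheta$ it gives the joint Laplace transform, and with it the exponential limit law. All estimates are uniform in $x$.
\end{proof}

\section{Verification of the tail conditions}\label{s:ex}

\begin{proof}[Proof of Proposition \ref{p:ex}]
Let $1\le u\le y/2$. If $\kappa$ is regularly varying, then $\kappa(y-u)\le C\kappa(y)$, and $\kappa(u)/u$ is integrable at infinity when the index is negative. In the Weibull case $y^\alpha-(y-u)^\alpha\le\alpha u^\alpha$, so that
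$$\kappa(u)\kappa(y-u)/\kappa(y)\le Cu^\rho e^{-(1-\alpha)u^\alpha}.$$
In both cases (H) follows. For (L), note that
$$T(t):=\operatorname{Re}\big(\Psi(p)-\Psi(p+it)\big)\ge\frac{\sigma^2t^2}4+\int_0^\infty(1-\cos ty)\,j(y)\,dy,\qquad j(y)=\frac{e^{py}\nb(y)}y.$$

(a) Let $\rho>0$ be the index of $\kappa$, and take $\ell=A/(\gamma-p)$ with $(1-1/A)^{-2-\rho}<2$. By Karamata's theorem, $k'(p\pm1/\ell)\le2k'(p)$, $k\asymp\ell\kappa(\ell)$ and $k'\asymp\ell^2\kappa(\ell)$. Thus $\ell^3k^{1+\beta}/k'^2\asymp\ell^\beta\kappa(\ell)^{\beta-1}\to0$ for small $\beta$. On $[\ell,2\ell]$ we have $j\ge c\kappa(\ell)/\ell$. Hence $T(t)\ge c\kappa(\ell)\ge k^\beta$ for $|t|\ge1/\ell$.

(b) Choose $y_0>0$ with $\nb(y_0)>0$. For large $p$, the function $k'$ increases, $k\ge e^{cp}$ and $k'\ge k/(2p)$. Take $\ell=2e^{(p+2)/A}$, with $A$ so large that $\ell\le k^{1/8}$. For $y\ge\ell/2$ we have $\nb(y)\le C_Ae^{-(p+2)y}$. Therefore
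$$k'(p+1/\ell)\le e^{1/2}k'(p)+C_A\le2k'(p).$$
The other two inequalities in the first line of (L) are clear.

By \eqref{mom}, at least half of the mass of $e^{py}\Lambda(dy)$ lies in $[y_0/2,3\ell]$. So $\int_{y_0/2}^{3\ell}j\ge k'/(18\ell^2)$. Since $\nb$ is monotone, $j\ge j(y)/e$ on $[y-1/p,y]$. The average of $1-\cos ty$ over any interval of length $1/p$ is at least $c\min(1,t^2/p^2)$. Hence, for $|t|\ge1/\ell$,
$$T(t)\ge\frac{ck'}{\ell^4p^2}\ge k^{1/3}.$$

(c) Here $k'(p)\to\sigma^2/2$. The choice $\ell=2/p$ satisfies all the conditions, since $T(t)\ge\sigma^2t^2/4$.
\end{proof}

\end{document}
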